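# VORTEX SOLUTIONS WITH ANY NUMBER OF NODES FOR NONLINEARITIES OF ARBITRARY GROWTH

Claude

*Autonomous unpublished manuscript*

**Abstract :** We construct finite-energy solutions $u=e^{im\theta}w(r)$ of $\Delta u+f(u)=0$ on $\mathbb R^2$, for every $m\ge1$, whose profile $w$ changes sign any given number $n$ of times. We assume only that $f$ is odd and continuous and that its primitive becomes negative before it becomes positive. Nothing is required of $f$ at infinity. The solutions have energy at most a constant times $(n+1)(n+m)$, and this order is optimal when $f$ has at most power growth. If the primitive becomes positive first, then under a mild condition at infinity no solution has more than a constant times $m$ nodes.

## 1. INTRODUCTION

We study complex-valued solutions of $\Delta u+f(u)=0$ on $\mathbb R^2$, where $f$ is real on the real axis and commutes with multiplication by $e^{i\psi}$. We identify $f$ with its restriction to $\mathbb R$, which we always assume to be **odd and continuous**, and we put $F(s)=\int_0^sf$. Solutions of this equation are the profiles of standing waves for nonlinear Schrödinger and wave equations. The vortex ansatz $u=e^{im\theta}w(r)$ of P.-L. Lions [13], with $m$ a positive integer and $w$ real, leads to

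$$w''+\frac1r w'-\frac{m^2}{r^2}w+f(w)=0,\qquad r>0. \tag{1.1}$$

By a *localized solution* we mean a solution $w\not\equiv0$ in $C^2(0,\infty)$ with finite energy

$$Q(w)=\int_0^\infty\Big(w'^2+\frac{m^2}{r^2}w^2\Big)r\,dr=\frac1{2\pi}\int_{\mathbb R^2}|\nabla u|^2 .$$

Such a $w$ tends to zero as $r\to0$ and as $r\to\infty$. The origin is then a removable singularity, and $u$ is a continuous weak solution on the whole plane. We say that $w$ has *$n$ sign changes* if $n$ is the largest integer for which there are points $r_0<\dots<r_n$ with $w(r_{i-1})w(r_i)<0$.

Iaia and Warchall [9] used shooting arguments, modeled on [15], to find a decaying solution of (1.1) with any given number of zeros. They assume that $f$ is locally Lipschitz and negative for small $s>0$, that $F$ has exactly one positive zero, that $f>0$ from that zero on, and that $s^{-p}f(s)$ has a finite positive limit at infinity for some $p>1$. Their sequel [10] extends the shooting method to classes of $f$ that are not superlinear. Variational constructions for particular classes of $f$ appear in [2], [6], [13] and, on a disc, in [5]; these do not prescribe a positive number of nodes. For radial solutions ($m=0$), the existence theorems in [3], [4], [7], [15] rely on subcriticality conditions, and exponential growth is a real difficulty (see [11], [14]).

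We show that for $m\ge1$ all of these structural conditions can be dropped, and that what matters is the order in which $F$ takes its two signs. With $\inf\emptyset=\infty$, let

$$s_-=\inf\{s>0:F(s)<0\},\qquad s_+=\inf\{s>0:F(s)>0\}.$$

Our hypothesis is

$$s_-<s_+<\infty. \tag{1.2}$$

If $F<0$ for small $s>0$, this says only that $F$ is positive somewhere.

**MAIN THEOREM :** *Assume (1.2). There is a constant $C$, depending only on $f$, such that for all integers $m\ge1$ and $n\ge0$ equation (1.1) has a localized solution $w$ with exactly $n$ sign changes and*

$$Q(w)\le C(n+1)(n+m). \tag{1.3}$$

*If also $f(s)=O(s)$ as $s\to0$, then $w$ has exactly $n$ positive zeros, all simple, and $u=e^{im\theta}w(r)$ is $C^2$ on $\mathbb R^2$. In that case there is $d>0$ with*

$$\lim_{r\to0}r^{-m}w(r)=d,\qquad \lim_{r\to0}r^{1-m}w'(r)=md. \tag{1.4}$$

This contains the theorem of [9]. The function $f$ may grow, decay or oscillate in any way at infinity, and $F$ may have infinitely many zeros and local maxima. Near the origin $f$ may vanish identically, or fail to be Lipschitz as $s\log s^2$ does. One example is $f(s)=-s+\lambda se^{s^2}$ with any $0<\lambda<1$. For this $f$ and small $\lambda$, it is conjectured in [14] that no sign-changing *radial* solution exists.

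The next two results concern the sharpness of (1.3) and (1.2).

**THEOREM A :** *Assume (1.2), and suppose $f(s)\le C_0(s+s^p)$ for $s\ge0$, with some $p>1$. There is $c>0$, depending only on $f$, such that every localized solution with $n$ sign changes has $Q(w)\ge c(n+1)(n+m)$.*

**THEOREM B :** *If $F$ does not take both signs, there is no localized solution. If $s_+<s_-$ and*

$$\sup_{s\ge0}\,\big(sf(s)-\mu F(s)\big)<\infty\quad\text{for some real }\mu, \tag{1.5}$$

*then every localized solution has at most $Cm$ sign changes, where $C$ depends only on $f$.*

Condition (1.5) holds with $\mu=0$ if $f\le0$ for large $s$. It holds with $\mu>p+1$ if $s^{-p}f(s)$ has a finite positive limit for some $p\ge0$. The Main Theorem and Theorem B together give a characterization.

**COROLLARY :** *Suppose that $s_-\ne s_+$ and that (1.5) holds, as is the case for every nonzero odd polynomial $f$. The following are equivalent:*

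*(i) condition (1.2) holds;*

*(ii) for all $m\ge1$ and $n\ge0$ there is a localized solution with exactly $n$ sign changes;*

*(iii) for some $m\geq 1$ there are localized solutions with arbitrarily many sign changes.*

We do not treat the case $s_-=s_+<\infty$, in which $F$ changes sign infinitely often just to the right of that point. Nor do we claim that solutions are absent when $s_+<s_-<\infty$.

Our proof does not use shooting. We lower $Q$ on the set $\int F(u)\ge0$ by an iteration that cannot create new nodes, and we select a starting point by the Borsuk–Ulam theorem. This gives the bound (1.3), in which $C$ depends on $f$ only through a fixed bounded interval. Since $Q$ controls $\sup|w|$ when $m\ge1$, large values of $s$ play no role, and the bound also lets us pass to continuous $f$.

Several ingredients are known. The planar constraint on $\int F(u)$ comes from [3], and symmetric families of plateau functions come from [4]. We parametrize these as in [16]. The bound on $\sup|w|$ is standard (see [6]). A genus argument was combined with the zero-number property of the heat flow in [17] and [12]. Each step of our iteration is a projection onto a ball, as in the moving balls method of constrained optimization [1].

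Section 2 collects estimates for localized solutions. Section 3 defines the iteration, and Section 4 uses it to treat Lipschitz nonlinearities. The Main Theorem is proved in Section 5, decay at infinity in Section 6, and Theorems A and B in Section 7.

From now on we also regard $w$ as a function of $t=\log r$, and dots denote derivatives in $t$. Then (1.1) becomes

$$-\ddot w+m^2w=e^{2t}f(w), \tag{1.6}$$

and finite energy means $w\in H^1(\mathbb R)$. For an interval $J$ we write $Q_J(w)=\int_J(\dot w^2+m^2w^2)\,dt$, so that $Q=Q_{\mathbb R}$. Note that $Q$ is invariant under translations in $t$. A *nodal interval* is a component of $\{w\ne0\}$. Our basic tool for solutions is *Pohozaev's Identity*, in the form

$$\dot G=2e^{2t}F(w),\qquad\text{where}\quad G=\tfrac12\dot w^2-\tfrac12m^2w^2+e^{2t}F(w). \tag{1.7}$$

## 2. ESTIMATES FOR LOCALIZED SOLUTIONS

Let $v\in H^1(\mathbb R)$ vanish at the finite endpoints of an interval $J$. Integrating $(v^2)^{\textstyle\cdot}$ from both ends and using $2m|v\dot v|\le\dot v^2+m^2v^2$, we get

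$$2m\sup_J v^2\le Q_J(v). \tag{2.1}$$

**LEMMA 2.1 :** *Let $w$ be a localized solution. Then $G(t)\to0$ as $t\to\pm\infty$. Hence $G\ge0$ at both ends, finite or infinite, of each nodal interval. Moreover $F(w)$ takes both signs.*

**PROOF OF LEMMA 2.1 :** Since $w\in H^1(\mathbb R)$, we have $w\to0$ at $\pm\infty$, and $\dot w\to0$ along sequences tending to $\pm\infty$. By (1.7), $\dot G$ is integrable near $-\infty$. So $G(-\infty)$ exists, and it must be zero.

Next, (1.7) gives $(e^{-2t}G)^{\textstyle\cdot}=e^{-2t}(m^2w^2-\dot w^2)$, and $e^{-2t}G\to0$ along a sequence tending to $+\infty$. Therefore

$$G(t)=\int_t^\infty e^{2(t-\tau)}(\dot w^2-m^2w^2)\,d\tau,\qquad |G(t)|\le Q_{(t,\infty)}(w)\to0 .$$

At a zero of $w$ we have $G=\frac12\dot w^2\ge0$.

If $F(w)$ did not take both signs, $G$ would be monotone and so identically zero. Then $F$, and with it $f$, would vanish on $[0,\max|w|]$. But $\ddot w=m^2w$ has no bounded nonzero solution. ∎

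**LEMMA 2.2 :** *Suppose $F\le0$ on $[0,s_0]$, where $s_0>0$, and put $b=\int_0^{s_0}\sqrt{-2F(s)}\,ds$. Let $J=(\alpha,\beta)$ be a nodal interval of a localized solution $w$. Then $\max_J|w|>s_0$. If $\tau$ is the last point of $J$ where $|w|=s_0$, then*

$$\dot w^2\ge m^2w^2-2e^{2t}F(w)\ \text{ on }[\tau,\beta),\qquad Q_J(w)\ge be^{\tau}. \tag{2.2}$$

*In particular $w$ has at most $Q(w)/(2ms_0^2)$ nodal intervals, and $|w(t)|<s_0$ whenever $be^t>Q(w)$.*

**PROOF OF LEMMA 2.2 :** Suppose $|w|\le s_0$ on $J$. Then $G$ is nonincreasing on $J$, and $G<0$ at a maximum point of $|w|$. This contradicts $G(\beta)\ge0$.

On $[\tau,\beta)$ we have $|w|\le s_0$, so $G\ge G(\beta)\ge0$. This is the first inequality in (2.2). It implies

$$Q_J(w)\ge\int_\tau^\beta\dot w^2\,dt\ge e^\tau\int_\tau^\beta|\dot w|\sqrt{-2F(w)}\,dt\ge be^\tau .$$

The last assertions follow from this and (2.1). ∎

We will count only those oscillations that reach a height $\rho>0$. Let $C_0(\mathbb R)$ be the space of continuous functions vanishing at $\pm\infty$, with the supremum norm. For $k\ge1$ define

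$$A_k^\pm(\rho)=\{v\in C_0(\mathbb R):\ \pm(-1)^{i-1}v(t_i)\ge\rho\ \text{ for some }t_1<\dots<t_k\},$$

and let $A_k(\rho)=A_k^+(\rho)\cup A_k^-(\rho)$. These sets are invariant under translation and have three further properties.

(a) Each $t_i$ may be taken to be a maximum point of $|v|$ on its nodal interval. Indeed, the $t_i$ lie in distinct nodal intervals.

(b) The sets are closed. Along a uniformly convergent sequence the points $t_i$ stay bounded, and their limits remain distinct because the signs alternate.

(c) $A_k^+(\rho)\cap A_k^-(\rho)\subset A_{k+1}(\rho)$. Take the smaller of the two initial points and follow it by the other sequence.

**LEMMA 2.3 :** *Let $v_j\in C^2(\mathbb R)\cap A_{n+1}(\rho)$ satisfy $Q(v_j)\le\Lambda$ and*

$$-\ddot v_j+m^2v_j=e^{2t}\big(f(v_j)+\varepsilon_j(t)\big),\qquad\sup|\varepsilon_j|\to0 .$$

*Suppose that $|v_j|<\rho$ on $[t_*,\infty)$, with $t_*$ independent of $j$. Then a subsequence converges locally uniformly to a localized solution $w\in A_{n+1}(\rho)$ with $Q(w)\le\Lambda$.*

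**PROOF OF LEMMA 2.3 :** By (2.1) the $v_j$ are uniformly bounded. So $|f(v_j)+\varepsilon_j|\le C$ for large $j$, and the $\ddot v_j$ are locally bounded. By the Arzelà–Ascoli Theorem, a subsequence converges in $C^1_{\rm loc}$ to a solution $w$ of (1.6). Fatou's Lemma gives $Q(w)\le\Lambda$.

Choose points $t_1^j<\dots<t_{n+1}^j$ for $v_j$ as in (a). At each of them $v_j\ddot v_j\le0$, so the equation gives $m^2\rho\le Ce^{2t_i^j}$. Also $t_i^j<t_*$. Thus the points converge along a further subsequence, and $w\in A_{n+1}(\rho)$. ∎

## 3. AN ITERATION THAT CREATES NO NODES

In this section $g$ is an odd function with Lipschitz constant $K_0$ on $\mathbb R$, and $g<0$ on $(0,\rho]$. We let $\Phi(s)=\int_0^sg$ and $K=K_0+1$, and we abbreviate $A_k(\rho)$ to $A_k$.

Let $H=L^2(\mathbb R,e^{2t}dt)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $X=H^1(\mathbb R)\cap H$, with squared norm $Q(v)+\|v\|^2$. The form $Q$ on $X$ is closed and densely defined in $H$. It determines a nonnegative self-adjoint operator $L=e^{-2t}(-\partial_t^2+m^2)$ with trivial kernel. Define

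$$I(w)=\int_{\mathbb R}\Phi(w)e^{2t}dt,\qquad P=\{w\in X: w\ne0,\ I(w)\ge0\}.$$

The functional $I$ is continuous on $H$. Since $\Phi(s)<0$ for $0<|s|\le\rho$, we have $P\subset A_1$.

**LEMMA 3.1 :** *There is an odd continuous map $T:P\to P$ with the following properties. For $w\in P$, the function $v=Tw$ is $C^2$, and for some $\nu=\nu(w)>0$,*

$$\nu e^{-2t}(-\ddot v+m^2v)+v=w+K^{-1}g(w). \tag{3.1}$$

*Furthermore,*

$$Q(v)+Q(w-v)\le Q(w). \tag{3.2}$$

**PROOF OF LEMMA 3.1 :** For $w\in P$ put

$$y=w+K^{-1}g(w),\qquad D=\big(K^{-2}\|g(w)\|^2+2K^{-1}I(w)\big)^{1/2}.$$

The function $|w|$ takes values in $(0,\rho]$, so $g(w)\not\equiv0$. Hence

$$0<\|w-y\|\le D. \tag{3.3}$$

For any $v\in X$ we have $\Phi(v)\ge\Phi(w)+g(w)(v-w)-\frac12K_0(v-w)^2$ pointwise. Integrating and completing the square gives

$$I(v)\ge\tfrac12K\big(D^2-\|v-y\|^2\big)+\tfrac12\|v-w\|^2. \tag{3.4}$$

The choice $v=0$ shows that $D<\|y\|$.

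By the spectral theorem, since $L$ has trivial kernel,

$$\|y-(1+\nu L)^{-1}y\|=\|\nu L(1+\nu L)^{-1}y\|$$

increases strictly from $0$ to $\|y\|$ as $\nu$ runs over $(0,\infty)$. So it equals $D$ for exactly one $\nu$. With this $\nu$ we set

$$Tw=v=(1+\nu L)^{-1}y .$$

The map $(\nu,y)\mapsto(1+\nu L)^{-1}y$ is continuous from $(0,\infty)\times H$ to $X$, and $y$ and $D$ depend continuously on $w$. By the strict monotonicity, so does $\nu$. Thus $T$ is continuous, and it is clearly odd.

Since $\|v-y\|=D<\|y\|$, we have $v\ne0$, and (3.4) gives $I(v)\ge0$. So $v\in P$.

With $Q(\cdot,\cdot)$ the bilinear form of $Q$, we have $\nu Q(v,\varphi)=(y-v,\varphi)$ for all $\varphi\in X$. This is the weak form of (3.1), and $v$ is $C^2$ because $y$ and $v$ are continuous. Taking $\varphi=w-v$ and using (3.3), we find

$$\nu Q(v,w-v)=\|y-v\|^2+(y-v,w-y)\ge D^2-D\|w-y\|\ge0 .$$

Expanding $Q(v+(w-v))$ now yields (3.2). ∎

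**LEMMA 3.2 :** *If $w\in P$ and $Tw\in A_k$, then $w\in A_k$.*

**PROOF OF LEMMA 3.2 :** The function $h(s)=s+K^{-1}g(s)$ is odd and increasing, and $h(\rho)<\rho$. Choose $t_1<\dots<t_k$ for $v=Tw$ as in (a). If $v(t_i)\ge\rho$, then $\ddot v(t_i)\le0$, and (3.1) gives $h(w(t_i))\ge v(t_i)\ge\rho$. Hence $w(t_i)>\rho$. In the same way, $v(t_i)\le-\rho$ implies $w(t_i)<-\rho$. ∎

## 4. SOLUTIONS WITH A GIVEN NUMBER OF SIGN CHANGES

We keep the notation of Section 3, and $S^n$ denotes the unit sphere of $\mathbb R^{n+1}$.

**LEMMA 4.1 :** *The image of every odd continuous map $\Gamma:S^n\to P$ meets $A_{n+1}$.*

**PROOF OF LEMMA 4.1 :** For $n=0$ this holds because $P\subset A_1$. For $n\ge1$, consider the functions

$$x\mapsto\operatorname{dist}(\Gamma(x),A_k^+)-\operatorname{dist}(\Gamma(x),A_k^-),\qquad k=1,\dots,n,$$

with distances taken in $C_0(\mathbb R)$. They are continuous and odd. By the Borsuk–Ulam theorem they have a common zero $x$.

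Suppose $\Gamma(x)\in A_k$ with $k\le n$. Then one of the two distances is zero, so both are. By (b) and (c), $\Gamma(x)\in A_{k+1}$. Since $\Gamma(x)\in A_1$, the lemma follows by induction. ∎

**LEMMA 4.2 :** *Let $\Gamma:S^n\to P$ be odd and continuous. Suppose each $\Gamma(x)$ has at most $n$ sign changes and $Q(\Gamma(x))\le\Lambda$. Then (1.6), with $g$ in place of $f$, has a localized solution $w$ with exactly $n$ sign changes and $Q(w)\le\Lambda$.*

**PROOF OF LEMMA 4.2 :** The sets $\{x\in S^n:T^j\Gamma(x)\in A_{n+1}\}$ are compact by (b), nonempty by Lemma 4.1, and decreasing in $j$ by Lemma 3.2. Take $x$ in their intersection and put $w_j=T^j\Gamma(x)$. Since $w_0\notin A_{n+2}$, Lemma 3.2 shows that

$$w_j\in A_{n+1}\setminus A_{n+2}\quad\text{for all }j. \tag{4.1}$$

By (3.2), $Q(w_j)\le\Lambda$ and $\sum_jQ(w_j-w_{j+1})\le\Lambda$. So $\sup|w_j-w_{j+1}|\to0$ by (2.1).

Equation (3.1), with $\nu_j=\nu(w_j)$, reads

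$$-\ddot w_{j+1}+m^2w_{j+1}=\frac{e^{2t}}{K\nu_j}\big(g(w_j)+K(w_j-w_{j+1})\big).$$

A translation removes the unknown factor. Let $v_j(t)=w_{j+1}\big(t+\frac12\log(K\nu_j)\big)$. Then $v_j$ satisfies (4.1), $Q(v_j)\le\Lambda$, and

$$-\ddot v_j+m^2v_j=e^{2t}\big(g(v_j)+\varepsilon_j\big),\qquad\sup|\varepsilon_j|\le2K\sup|w_j-w_{j+1}|\to0 .$$

**CLAIM :** *The last point $\tau_j$ at which $|v_j|=\rho$ is bounded above independently of $j$.*

**PROOF OF CLAIM :** Let $c_0=\frac12\min_{[\rho/2,\rho]}(-g)>0$, and take $j$ so large that $|\varepsilon_j|\le c_0$. By symmetry we may assume $v_j(\tau_j)=\rho$. Let $\tau_j'$ be the first later point where $v_j=\rho/2$.

On $[\tau_j,\tau_j']$ the equation gives $\ddot v_j\ge c_0e^{2\tau_j}$. Since $\dot v_j(\tau_j')\le0$, we have $\dot v_j\le0$ on this interval. Multiplying by $\dot v_j$ and integrating from $t$ to $\tau_j'$, we obtain

$$\dot v_j^2\ge2c_0e^{2\tau_j}(v_j-\rho/2)\quad\text{on }[\tau_j,\tau_j'].$$

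Therefore

$$\Lambda\ge\int_{\tau_j}^{\tau_j'}\dot v_j^2\,dt\ge e^{\tau_j}\int_{\rho/2}^{\rho}\sqrt{2c_0(s-\rho/2)}\,ds,$$

and the claim follows.

By Lemma 2.3, a subsequence of the $v_j$ converges locally uniformly to a localized solution $w\in A_{n+1}$ with $Q(w)\le\Lambda$. So $w$ has at least $n$ sign changes.

If it had more, there would be $n+2$ nodal intervals of alternating sign. On each of them $\max|w|>\rho$, by Lemma 2.2 with $s_0=\rho$. Then $v_j\in A_{n+2}$ for large $j$ in the subsequence, contrary to (4.1). ∎

We now return to $f$ and construct the starting family. Assume (1.2), fix $\xi>0$ with $F(\xi)>0$, and set

$$B=\max_{[0,\xi]}(-F),\qquad \Lambda=\xi^2\Big(19+\frac{20B}{F(\xi)}\Big)(n+1)(n+m). \tag{4.2}$$

**LEMMA 4.3 :** *There is an odd continuous map $\Gamma:S^n\to X$ with the following properties. The functions $\Gamma(x)$ are supported in one compact interval, are bounded by $\xi$, and have at most $n$ sign changes. They satisfy*

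$$Q(\Gamma(x))\le\Lambda,\qquad\int_0^\infty F(\Gamma(x))\,r\,dr\ge F(\xi).$$

**PROOF OF LEMMA 4.3 :** We work in the variable $r$. Put

$$N=3+4B/F(\xi),\qquad \ell=N(n+1),\qquad R=\ell+m.$$

For $x=(x_0,\dots,x_n)\in S^n$, let $r_0=R$ and $r_{i+1}=r_i+\ell x_i^2$. Define

$$\Gamma(x)(r)=\xi\sum_{i=0}^n\operatorname{sgn}(x_i)\,\max\{0,\min(1,\ r-r_i,\ r_{i+1}-r)\}.$$

The $i$th trapezoid depends continuously in $H^1$ on its endpoints, and it vanishes when $x_i=0$. So $\Gamma$ is continuous and odd. Each $\Gamma(x)$ has at most $n$ sign changes and is supported in $[R,R+\ell]\subset[R,2R]$.

On $[R,R+\ell]$ we have $|\Gamma(x)|=\xi$ except on a set of measure at most $2(n+1)$, where the slope is $\pm\xi$. Since $m\le R\le(N+1)(n+m)$,

$$Q(\Gamma(x))\le\xi^2\Big(4R(n+1)+\frac{m^2\ell}{R}\Big)\le\xi^2(5N+4)(n+1)(n+m)=\Lambda .$$

Finally,

$$\int_0^\infty F(\Gamma(x))\,r\,dr\ge R(n+1)\big((N-2)F(\xi)-4B\big)=R(n+1)F(\xi)\ge F(\xi).\qquad∎$$

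## 5. PROOF OF THE MAIN THEOREM

**PROOF OF MAIN THEOREM :** Take $\Lambda$ from (4.2) and $\Gamma$ from Lemma 4.3. Put $M=(\Lambda/2m)^{1/2}$, so that $M>\xi>s_+$. By (2.1), every function with $Q\le\Lambda$ is bounded by $M$.

We first approximate $f$ on $[-M,M]$. Given $\eta>0$, choose a Lipschitz function $\psi$ on $[0,\infty)$, constant beyond $M$, with

$$f-3\eta\le\psi\le f-2\eta\quad\text{on }[0,M].$$

Choose $\rho\in(0,s_+)$ with $|f|\le\eta$ on $[0,\rho]$. Then $-4\eta\le\psi\le-\eta$ there. Let $g_\eta$ be the odd function given by $g_\eta(s)=\min(1,s/\rho)\,\psi(s)$ for $s\ge0$.

The function $g_\eta$ is Lipschitz on $\mathbb R$ and negative on $(0,\rho]$, and $|g_\eta-f|\le5\eta$ on $[-M,M]$. Its primitive $\Phi_\eta$ satisfies

$$\Phi_\eta(s)\le F(s)-2\eta s+2\eta\rho\le F(s)\quad\text{for }\rho\le s\le M .$$

Hence $\Phi_\eta\le0$ on $[0,s_+]$.

As $\eta\to0$, $\Phi_\eta\to F$ uniformly on $[-M,M]$. So for small $\eta$, Lemma 4.3 shows that $\Gamma$ takes values in the set $P$ belonging to $g_\eta$. Lemma 4.2 then provides a localized solution $w_\eta$ for the nonlinearity $g_\eta$, with exactly $n$ sign changes and $Q(w_\eta)\le\Lambda$.

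Apply Lemma 2.2 to $w_\eta$, with $s_0=s_+$. It shows that $w_\eta\in A_{n+1}(s_+)$, and that $|w_\eta(t)|<s_+$ when $b_\eta e^t>\Lambda$. Here

$$b_\eta=\int_0^{s_+}\sqrt{-2\Phi_\eta}\,ds\ \longrightarrow\ b=\int_0^{s_+}\sqrt{-2F}\,ds,$$

and $b>0$ because $s_-<s_+$. Since $|w_\eta|\le M$, we also have $|g_\eta(w_\eta)-f(w_\eta)|\le5\eta$.

Thus Lemma 2.3 applies along a sequence $\eta\to0$. Its limit $w$ is a localized solution of (1.6) with $Q(w)\le\Lambda$, which is (1.3). Since $w\in A_{n+1}(s_+)$, it has at least $n$ sign changes. It has at most $n$ because it is a pointwise limit of functions with $n$ sign changes.

Now assume $f(s)=O(s)$ as $s\to0$. Since $w$ is bounded, $|f(w)|\le C|w|$. By Gronwall's inequality a double zero would force $w\equiv0$. So every zero is simple, and there are exactly $n$ of them. Replacing $w$ by $-w$ if necessary, we may assume $w>0$ for small $r$.

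Following [9], put $v=r^{-m}w$, so that $(r^{2m+1}v')'=-r^{m+1}f(w)$. The quantity $r^{2m+1}v'=r^m(\dot w-mw)$ tends to zero along a sequence $r\to0$. Therefore

$$v'(r)=-r^{-2m-1}\int_0^rs^{m+1}f(w(s))\,ds. \tag{5.1}$$

If $w=O(r^k)$ as $r\to0$ for an integer $0\le k<m$, then (5.1) gives $v'=O(r^{k-m+1})$, and so $w=O(r^{k+1})$. Starting from $k=0$, we conclude that $v$ is bounded near $r=0$. Then $v'=O(r)$ by (5.1), $v''=O(1)$ by the equation, and $d=\lim_{r\to0}v$ exists.

If $d=0$, then (5.1) gives $\sup_{(0,r]}|v|\le Cr^2\sup_{(0,r]}|v|$. This forces $v\equiv0$ near $0$, which is impossible. Thus $d>0$, and (1.4) follows.

Finally, $u=(x_1+ix_2)^mv(|x|)$. The gradient of $v(|x|)$ is $O(|x|)$ and its Hessian is bounded near the origin. Since $m\ge1$, the derivatives of $u$ up to second order extend continuously to the origin. Hence $u\in C^2(\mathbb R^2)$. ∎

## 6. DECAY AT INFINITY

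Assume (1.2), let $w$ be any localized solution, and put $r_*=Q(w)/b$, with $b$ as in Section 5. Apply Lemma 2.2 with $s_0=s_+$ to the last nodal interval. For $r\ge r_*$, and as long as $w\ne0$, we get $|w|\le s_+$ and

$$w'^2\ge\frac{m^2}{r^2}w^2-2F(w)\ge\frac{m^2}{r^2}w^2. \tag{6.1}$$

In particular $w'$ does not vanish there, so $|w|$ decreases. Integration gives

$$|w(r)|\le s_+\,(r_*/r)^m\quad\text{for }r\ge r_* .$$

The exponent cannot be improved in general. If $f$ vanishes near zero, then $w$ is a nonzero multiple of $r^{-m}$ for large $r$.

If $F(s)\le-\frac12\sigma^2s^2$ for small $s$, with $\sigma>0$, then (6.1) gives $|w'|\ge\sigma|w|$ for large $r$. Hence $w(r)=O(e^{-\sigma r})$. This includes the exponential decay obtained in [9].

## 7. SHARPNESS OF THE ENERGY BOUND AND OF THE HYPOTHESIS

In this section $C$ denotes constants that depend only on $f$.

**PROOF OF THEOREM A :** Let $w$ have $k\ge n+1$ nodal intervals, and write $Q=Q(w)$. Lemma 2.2 gives $Q\ge2ms_+^2k$. It is therefore enough to prove $k\le C\sqrt Q$.

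Put $R=\sqrt Q$. By (2.2), each nodal interval $(\alpha,\beta)$ with $e^\alpha\ge R$ carries energy at least $bR$, so there are at most $R/b$ of these. At most one nodal interval has $e^\alpha<R<e^\beta$, and $1\le CR$. It remains to count the intervals $J=(\alpha,\beta)$ with $e^\beta\le R$.

For such a $J$ set

$$z=e^\beta,\qquad\delta=e^\beta-e^\alpha,\qquad\lambda=\min(1,\beta-\alpha),\qquad M_J=\max_J|w|>s_+ .$$

Then $z\lambda\le2\delta$. We also have

$$\int_Jw^2dt\le\lambda^2Q_J,\qquad M_J^2\le\lambda Q_J .$$

When $\lambda<1$ these follow from the Poincaré and Cauchy–Schwarz inequalities. When $\lambda=1$ they follow from $m\ge1$ and (2.1).

Multiplying (1.6) by $w$ and integrating over $J$, we obtain

$$Q_J=\int_Je^{2t}wf(w)\,dt\le Cz^2M_J^{p-1}\lambda^2Q_J .$$

Hence $1\le C\delta^2(\delta Q_J/z)^{(p-1)/2}$. Raising this to the power $1/(p+1)$ gives

$$1\le C(\delta z^{-\kappa})^{q}\,Q_J^{\,1-q},\qquad\text{where}\quad\kappa=\frac{p-1}{p+3},\quad q=\frac{p+3}{2p+2}.$$

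Now $\delta z^{-\kappa}\le\int_{e^\alpha}^{e^\beta}r^{-\kappa}dr$, and the intervals $(e^\alpha,e^\beta)$ are disjoint subsets of $(0,R)$. Summing over $J$ and applying Hölder's inequality, we find that the number of these intervals is at most

$$CR^{(1-\kappa)q}Q^{1-q}=CQ^{\frac1{p+1}+\frac{p-1}{2p+2}}=C\sqrt Q .\qquad∎$$

**PROOF OF THEOREM B :** The first assertion is contained in Lemma 2.1. Suppose $s_+<s_-$, and fix $a>0$ with $F\ge0$ on $[0,a]$ and $F(a)>0$. Let $w$ be a localized solution. By Lemma 2.1, $\max|w|>a$. Let $\tau$ be the last point where $|w|=a$.

On $[\tau,\infty)$ the function $G$ is nondecreasing and tends to zero. Thus $G\le0$ there, that is,

$$\dot w^2+2e^{2t}F(w)\le m^2w^2\quad\text{for }t\ge\tau. \tag{7.1}$$

This has three consequences. First, $|\dot w|\le m|w|$, so $w$ has no zero in $[\tau,\infty)$. Second, taking $t=\tau$ gives

$$e^{2\tau}\le\frac{m^2a^2}{2F(a)},\qquad-\frac{m^2a^2}{2}\le G(\tau)\le0. \tag{7.2}$$

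Third, letting $t\to\infty$ shows that $F(s)/s^2\to0$ as $s\to0$. We may therefore fix $a_1\in(0,a)$, depending only on $f$, such that

$$F(s)/s^2<F(a)/a^2\quad\text{for }0<s\le a_1. \tag{7.3}$$

Let $J$ be a nodal interval other than the last one, so that $J\subset(-\infty,\tau)$. We show that $M_J=\max_J|w|$ exceeds $a_1$. If it does not, then $G$ is nondecreasing on $J$, and so $G\ge0$ on $J$ by Lemma 2.1. At a maximum point $t_0$ of $|w|$, this and (7.2) give

$$\frac{F(M_J)}{M_J^2}\ge\frac{m^2}{2}e^{-2t_0}\ge\frac{F(a)}{a^2},$$

contrary to (7.3). By (2.1), each such $J$ therefore has $Q_J\ge2ma_1^2$.

Let $C_1\ge0$ be the supremum in (1.5). Multiply (1.6) by $w$ and integrate over $(-\infty,\tau)$. We have $w(\tau)\dot w(\tau)\le0$ and $\int_{-\infty}^\tau e^{2t}F(w)\,dt=\frac12G(\tau)$. With (7.2) we get

$$Q_{(-\infty,\tau)}(w)\le\int_{-\infty}^\tau e^{2t}wf(w)\,dt\le\frac{C_1}2e^{2\tau}+\frac\mu2G(\tau)\le\frac{m^2a^2}{4}\Big(\frac{C_1}{F(a)}+|\mu|\Big).$$

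Hence the number of nodal intervals other than the last, which bounds the number of sign changes, is at most

$$\frac{a^2}{8a_1^2}\Big(\frac{C_1}{F(a)}+|\mu|\Big)\,m .\qquad∎$$

**PROOF OF COROLLARY :** The Main Theorem shows that (i) implies (ii), and (ii) clearly implies (iii). If (iii) holds, Theorem B shows that $s_+<\infty$ and that $s_+<s_-$ is impossible. Since $s_-\ne s_+$, (i) follows. ∎
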